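\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}

\title{Generalized root systems up to isomorphism, from a single axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and M\"uhlherr proved that an irreducible generalized root system of rank at least two is equivalent to a quotient of a root system. We show that the orthogonality axiom can be omitted from this theorem, and that finiteness is only needed to exclude additive groups. We then determine all admissible scalar products. This gives the classification of generalized root systems up to isomorphism, which Dimitrov and Fioresi had obtained in rank two. More generally, it classifies the symmetric subsets of a real inner product space which contain the difference of any two elements with positive scalar product.
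\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized root system} (GRS) in the sense of Dimitrov and Fioresi \cite{DF} is a non-empty finite spanning subset $R$ of a euclidean space such that, for all $\alpha,\beta\in R$, we have $\alpha+\beta\in R$ if $(\alpha,\beta)<0$, we have $\alpha-\beta\in R$ if $(\alpha,\beta)>0$, and $\alpha+\beta\in R\Leftrightarrow\alpha-\beta\in R$ if $(\alpha,\beta)=0$. We call the last condition the \emph{orthogonality axiom}. Two such sets are \emph{equivalent} if a linear isomorphism maps one onto the other, and \emph{isomorphic} if a similarity does.

The GRSs of rank $2$ are classified up to equivalence and up to isomorphism in \cite[Section 5]{DF}. Cuntz and M\"uhlherr \cite{CM} settled the classification up to equivalence in every rank: an irreducible GRS of rank at least $2$ is equivalent to a quotient of a classic root system. The classification up to isomorphism is named as a further goal in the introduction of \cite{DF}. To our knowledge it has remained open in rank at least $3$.

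In this note we weaken the hypotheses of the theorem of \cite{CM} and strengthen its conclusion. Let $V$ be a real inner product space of any dimension. We call a spanning subset $R\subseteq V$ with $0\in R=-R$ a \emph{weak root system} if
\begin{equation}\label{W}
\alpha,\beta\in R,\quad(\alpha,\beta)>0\quad\Longrightarrow\quad\alpha-\beta\in R.
\end{equation}
We do not assume that $R$ is finite, bounded or discrete, and we impose nothing on orthogonal pairs. Every spanning subgroup of $V$ is an example. Our two main results describe all the others (see Subsection \ref{proofs} for the proofs, and Subsection \ref{series} and Table \ref{fam} for the notation).

\begin{Theorem}\label{main1}
Let $R$ be an irreducible weak root system of rank at least $2$ which is not a subgroup of $V$. If its rank is finite, then $R$ is finite and equivalent to a quotient of a classic root system. If its rank is infinite, then $R$ is equivalent to $A_I$, $BC_I^J$ or $DC_I^J$ for an infinite set $I$.
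\end{Theorem}

\begin{Theorem}\label{main2}
Up to isomorphism, the irreducible weak root systems of rank at least $3$ which are not groups are exactly the following.
\begin{enumerate}
\item $A_I(x)$ with $|I|\ge4$, where all $x_i\ge0$ and at most one $x_i$ is zero.
\item $BC_I^J(x)$ with $|I|\ge3$, and $DC_I^J(x)$ with $|I|\ge4$ or with $|I|=3$, $|J|\ge2$. Here all $x_i>0$, and $x_j<x_i$ implies $j\in J$.
\item $\DD(x_1,x_2,x_3)$, where $0<x_i\le x_j+x_k$ for $\{i,j,k\}=\{1,2,3\}$.
\item The five families $S_{10}(t)$, $S_{12}(t)$, $S_{14}(t)$, $S_{15}(t)$, $S_{18}(t)$, with $t$ in the closed interval given in Table \ref{fam}.
\item $32$ further quotients of $E_6$, $E_7$, $E_8$, $F_4$, whose scalar product is unique up to a factor.
\end{enumerate}
The only isomorphisms in this list come from relabelling the indices and rescaling $x$ in $(1)$--$(3)$, and from $S_{15}(t)\cong S_{15}(1/t)$.

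The GRSs among these are: the systems $(1)$ with $I$ finite and all $x_i>0$; the systems $(2)$ with $I$ finite and $x_j<x_i$ for all $j\in J$, $i\notin J$; the systems $(3)$ with strict inequalities; the systems $(4)$ with $t$ in the open interval; and all systems $(5)$.
\end{Theorem}

Ranks $1$ and $2$ are covered by Remark \ref{rank1} and Subsection \ref{rank2}.

The orthogonality axiom is not a consequence of \eqref{W}: it fails for $\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$ with $e_1\perp e_2$. The main step is a direct analysis of the weak root systems containing such a pair $e_1,e_2$. It shows that the scalar product can always be changed so that the axiom holds. For Theorem \ref{main2} we use that two roots must be orthogonal if neither their sum nor their difference is a root. This observation excludes Weyl groupoids in \cite[Remark 2.2 and Section 5]{CM}; here it serves to compute scalar products.

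The sets $\DD$, $S_{14}$, $S_{18}$ are those underlying the Lie superalgebras $D(2,1;\alpha)$, $G(3)$, $F(4)$. Deformations of these configurations were studied for other purposes by Sergeev and Veselov \cite{SV} and by Feigin and Veselov \cite{FV}. Our passage to infinite rank follows the direct limit method for locally finite root systems, see \cite{LN}.

All new arguments below are by hand. However, we use the result of \cite{CM}, and hence the computer-assisted classification of finite Weyl groupoids \cite{CH}. We do not treat infinite sets in spaces with a degenerate or indefinite form.

\section{Properties of weak root systems}

\begin{Definition}
The elements of a weak root system $R$ are its \emph{roots}, and $\dim V$ is its \emph{rank}. Two roots $\alpha,\beta$ are
\begin{itemize}
\item \emph{separated} if $\alpha+\beta\notin R$ and $\alpha-\beta\notin R$,
\item a \emph{defective pair} if $(\alpha,\beta)=0$, $\alpha-\beta\in R$ and $\alpha+\beta\notin R$.
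\end{itemize}
We write $K(R)$ for the space of symmetric bilinear forms on $V$ which vanish on all separated pairs, and call $R$ \emph{rigid} if $\dim K(R)=1$. A scalar product on $V$ is \emph{admissible} for the set $R$ if \eqref{W} holds for it. Finally, $R$ is \emph{irreducible} if $R\setminus\{0\}$ is non-empty and is not the union of two non-empty mutually orthogonal sets.
\end{Definition}

Thus a GRS is a finite weak root system without defective pairs. Since $R=-R$, axiom \eqref{W} also gives $\alpha+\beta\in R$ whenever $(\alpha,\beta)<0$. Every weak root system is an orthogonal union of irreducible ones. If $R$ is the union of two subsets spanning complementary subspaces, then non-zero roots from different subsets are separated, hence orthogonal. So irreducibility is invariant under equivalence.

\begin{Lemma}\label{adm}
Let $R$ be a weak root system.
\begin{enumerate}
\item A scalar product $B$ is admissible if and only if $B\in K(R)$ and $B(\alpha,\beta)\ge0$ for all roots with $\alpha-\beta\in R$, $\alpha+\beta\notin R$. It has no defective pair if and only if all these inequalities are strict.
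\item If $L\le V$ is a subgroup and $R\cap L$ spans $V$, then $K(R)\subseteq K(R\cap L)$.
\item Let $\dim V<\infty$, fix any scalar product on $V$, and write $B\in K(R)$ as $(T\cdot,\cdot)$. If $\alpha^\perp$ is spanned by roots separated from $\alpha$, then $\alpha$ is an eigenvector of the self-adjoint map $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion restates the definitions. Roots separated in $R\cap L$ are separated in $R$, which gives the second. In the third, $T\alpha$ is orthogonal to $\alpha^\perp$.
\end{proof}

We will use the following known results. The \emph{quotient} of $R$ by a subspace $U$ spanned by roots is the orthogonal projection of $R$ to $U^\perp$. It is equivalent to the image of $R$ in $V/U$.

\begin{Theorem}\label{known}\
\begin{enumerate}
\item \textup{\cite[Section 3]{DF}} A quotient of a GRS is a GRS.
\item \textup{\cite[Theorem 1.1]{CM}} An irreducible GRS of rank at least $2$ is equivalent to a quotient of a classic root system.
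\item \textup{\cite[Propositions 4.5, 5.2 and Table 1]{CM}} An irreducible GRS of rank at least $3$ is equivalent either to one of $A_I$, $BC_I^J$, $DC_I^J$ with $I$ finite, or to exactly one of $37$ \emph{sporadic} GRSs. These have rank at most $8$ and are quotients of $E_6$, $E_7$, $E_8$ or $F_4$.
\end{enumerate}
\end{Theorem}

We now remove the finiteness assumption.

\begin{Lemma}\label{group}
Let $R$ be irreducible of rank at least $2$. If $5\alpha\in R$ for some root $\alpha\ne0$, then $R$ is a subgroup of $V$.
\end{Lemma}

\begin{proof}
Normalize $|\alpha|=1$. We first show that $\ZZ\alpha\subseteq R$. Otherwise there is $N\ge5$ with $\alpha,\dots,N\alpha\in R$ and $(N+1)\alpha\notin R$. Let $Y$ be the set of non-zero $z\in\alpha^\perp$ such that $z+x_0\alpha\in R$ for some $x_0\ne0$. By irreducibility, $Y\ne\emptyset$.

Fix such $z$ and $x_0$, and put $C=x_0+\ZZ$. For $1\le k\le N$ we may subtract $k\alpha$ from a root $z+x\alpha$ if $x>0$, and add $k\alpha$ if $x<0$. Hence $z+x\alpha\in R$ for all $x\in C$ with $|x|<N$. Take $x\in C\cap(1,2]$. The roots $z+x\alpha$ and $z+(x-N-1)\alpha$ differ by a non-root, so
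\[ |z|^2\le x(N+1-x)\le 2(N-1). \]
Thus $Y$ is bounded. Now choose $x\in C\cap[N-2,N)$ and $x'\in C\cap(-N,1-N]$ with $x+x'\ne0$. Then
\[ (z+x\alpha,z+x'\alpha)\le 2(N-1)-(N-2)(N-1)<0. \]
So the sum of these two roots is a root, and $2z\in Y$. This contradicts the boundedness of $Y$.

Hence $\ZZ\alpha\subseteq R$. Put $H=\{\beta\mid\beta+\ZZ\alpha\subseteq R\}$. Adding and subtracting multiples of $\alpha$ as above shows that $H$ contains every root not orthogonal to $\alpha$. If $\beta,\beta'\in H$ and $m\in\ZZ$, then $(\beta+(k+m)\alpha,\beta'-k\alpha)<0$ for large $k$. So $\beta+\beta'\in H$, and $H$ is a group.

Let $\sigma\in R\setminus H$; then $\sigma\perp\alpha$. Suppose that $(\sigma,\eta)<0$ for some $\eta\in H$. Adding $\alpha$ to $\eta$ if necessary, we may assume $(\eta,\alpha)\ne0$. Then $\sigma+\eta$ is a root not orthogonal to $\alpha$, so it lies in $H$. This gives $\sigma\in H$, a contradiction. Therefore $R\setminus H$ is orthogonal to $H$, and $R=H$.
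\end{proof}

\begin{Proposition}\label{locfin}
Let $R$ be irreducible of rank at least $2$ and not a group. Then $R\cap U$ is finite for every finite dimensional subspace $U$.
\end{Proposition}

\begin{proof}
We claim that $|(\alpha,\beta)|<5|\alpha|^2$ for all roots $\alpha\ne0$ and $\beta$. Suppose that $m=(\alpha,\beta)/|\alpha|^2\ge5$. Applying \eqref{W} five times gives $\beta-5\alpha\in R$. By the Cauchy--Schwarz inequality, $(\beta,\beta-5\alpha)\ge m(m-5)|\alpha|^2\ge0$, and this product vanishes only if $\beta=5\alpha$. In either case $5\alpha\in R$, contrary to Lemma \ref{group}.

We may assume that $U$ has a basis of roots $\alpha_1,\dots,\alpha_n$. By the claim, $R\cap U$ is bounded. There is $c>0$ with $\sum_i|(\rho,\alpha_i)|\ge c|\rho|$ for all $\rho\in U$. So the claim also gives $|\rho|>c/(5n)$ for all non-zero roots $\rho\in U$. If $R\cap U$ were infinite, it would contain a convergent sequence of distinct roots, with non-zero limit. By \eqref{W}, differences of late terms would be arbitrarily short non-zero roots, which is impossible.
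\end{proof}

\begin{Remark}\label{rank1}
The weak root systems of rank $1$ are the non-zero sets $G\cap C$, where $G\le\RR$ is a subgroup and $C$ is a symmetric interval. Indeed, let $C$ be the convex hull of $R$. If $a,b>0$ are roots and $a+b\le\rho\in R$, then $a+b=\rho-((\rho-a)-b)\in R$. So a sum of two roots is a root whenever it lies in $C$. Finally, a sum of several roots which lies in $C$ can be ordered so that all partial sums lie in $C$.
\end{Remark}

\section{Defective pairs}

In this section $R$ is a finite irreducible weak root system. Our aim is the following result.

\begin{Proposition}\label{defect}
$R$ is equivalent to a GRS.
\end{Proposition}

\subsection{Fibres}
Let $e_1,e_2$ be a defective pair, and put $p=|e_1|^2$, $q=|e_2|^2$. A \emph{fibre} is a non-empty intersection $X$ of $R$ with a coset of $\ZZ e_1+\ZZ e_2$. Its elements are of the form $z+se_1+te_2$ with a fixed $z\perp e_1,e_2$, and we denote them by $(s,t)$. Since $e_1,e_2,e_1-e_2\in R$ and $e_1+e_2\notin R$, axiom \eqref{W} gives three rules for $(s,t)\in X$.
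\begin{itemize}
\item[(F1)] If $s\ne0$, then $(s-\operatorname{sgn}s,t)\in X$. If $t\ne0$, then $(s,t-\operatorname{sgn}t)\in X$.
\item[(F2)] If $ps>qt$, then $(s-1,t+1)\in X$. If $ps<qt$, then $(s+1,t-1)\in X$.
\item[(F3)] If $(s-1,t-1)\in X$, then $|z|^2+ps(s-1)+qt(t-1)\le0$.
\end{itemize}

\begin{Lemma}\label{fibre}
Let $X$ be a fibre.
\begin{enumerate}
\item Suppose that its coordinates are integers. If $z=0$, then $X=\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$. If $z\ne0$, then $X$ is $\{z\}$, $\{z,z-e_1,z-e_2\}$ or $\{z,z+e_1,z+e_2\}$.
\item Otherwise, after possibly interchanging $e_1$ and $e_2$, there are an integer $k\ge1$ and $0<\theta<1$ such that
\[ q=kp,\qquad X=\{k\theta,k\theta-1,\dots,k\theta-k\}\times\{\theta,\theta-1\}. \]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (F1) we have $(0,0)\in X$. The points $\pm(1,1)$ are not in $X$: use (F3) if $z\ne0$, and $e_1+e_2\notin R$ if $z=0$. By (F2), neither are $\pm(2,0)$ and $\pm(0,2)$. By (F1), the only points besides $(0,0)$ that can occur are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. This settles the case $z=0$.

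Let $z\ne0$. By (F2), $X$ contains both or neither of $(1,0),(0,1)$, and likewise for $(-1,0),(0,-1)$. By (F3) it does not contain both $(1,0)$ and $(0,-1)$. So at most one of these two pairs occurs, and (F1) then excludes $\pm(1,-1)$.

(2) We may assume that the second coordinates lie in $\theta+\ZZ$ with $0<\theta<1$. We first show that we can arrange for all of them to be $\theta$ or $\theta-1$. Suppose that some other value occurs.

If the first coordinates are integers, then $X$ contains $(0,\theta)$ and $(0,\theta-1)$ by (F1), hence $(1,\theta-1)$ and $(-1,\theta)$ by (F2). By (F1) it also contains $(0,\theta+1)$ or $(0,\theta-2)$. This contradicts (F3), applied to $(0,\theta+1)$ or to $(1,\theta-1)$ respectively.

If the first coordinates lie in $\sigma+\ZZ$ with $0<\sigma<1$, then by (F1) the fibre contains $\{\sigma,\sigma-1\}\times\{\theta,\theta-1\}$ and one of $(\sigma,\theta+1)$, $(\sigma-1,\theta-2)$. By (F3), $p\sigma(1-\sigma)$ is at least $q\theta(1+\theta)$ or $q(1-\theta)(2-\theta)$. In both cases $p\sigma(1-\sigma)>q\theta(1-\theta)$. A first coordinate other than $\sigma,\sigma-1$ would give the opposite inequality. So it suffices to interchange $e_1$ and $e_2$.

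Now (F1) shows that $X=\{c,c-1,\dots,c-k\}\times\{\theta,\theta-1\}$ for some $c\in\RR$ and $k\ge0$. At the corners $(c,\theta)$ and $(c-k,\theta-1)$, both moves of (F2) would leave $X$. Hence $pc=q\theta$ and $p(c-k)=q(\theta-1)$. This gives $q=kp$ and $c=k\theta$.
\end{proof}

\subsection{Boxes}
Extend the given pair to a maximal set $E=\{e_1,\dots,e_n\}$ of roots any two of which form a defective pair. Put $A(E)=\{0,\pm e_i,e_i-e_j\}\subseteq R$. The \emph{coordinates} of a root $\rho$ are the numbers $(\rho,e_i)/|e_i|^2$. We call $\rho$ \emph{integral} if they are all integers.

\begin{Lemma}\label{integral}
An integral root lies in $A(E)$ or is orthogonal to $E$.
\end{Lemma}

\begin{proof}
Let $\rho\notin A(E)$ be integral with, say, $(\rho,e_1)\ne0$. By Lemma \ref{fibre}(1), $\pm\rho=y-e_1$ belongs to a fibre $\{y,y-e_1,y-e_2\}$ with $0\ne y\perp e_1,e_2$, and $y\notin E$. So $y$ forms a defective pair with $e_1$ and with $e_2$.

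Let $k\ge3$. We have $(y-e_1,e_k-e_2)=(y,e_k)$. If this number were non-zero, then $y-e_k-e_1+e_2$ or $y+e_k-e_1-e_2$ would be a root, contrary to Lemma \ref{fibre}(1). Hence $y\perp e_k$. Next, $(y-e_1,e_k-e_1)>0$ gives $y-e_k\in R$. If $y+e_k$ were a root, then $(y+e_k,e_k-e_1)>0$ would give $y+e_1\in R$, which is false. So $y,e_k$ is a defective pair too, contradicting the maximality of $E$.
\end{proof}

Relabel and rescale so that $|e_n|=1\ge|e_j|$ for all $j$.

\begin{Lemma}\label{box}
Assume that some root is not integral. Then $|e_j|^2=1/k_j$ for positive integers $k_j$. Put $N=\sum k_j$ and $w=\sum k_je_j$. The non-integral roots form a union of \emph{boxes}
\[ X(\theta,z)=\Big\{z+\theta w-\sum_j i_je_j\ \Big|\ i_j\in\{0,1,\dots,k_j\}\Big\},\qquad 0<\theta<1,\quad z\perp E. \]
For each of them, $-X(\theta,z)=X(1-\theta,-z)$ and
\begin{equation}\label{ineq}
|z|^2\le\theta(2-N\theta),\qquad |z|^2\le(1-\theta)\big(2-N(1-\theta)\big).
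\end{equation}
If the first inequality is strict, then $2z+2\theta w-e_1-e_n\in R$.
\end{Lemma}

\begin{proof}
Let $\rho$ be a non-integral root. Its fibre for some pair $e_i,e_n$ is as in Lemma \ref{fibre}(2). As $e_n$ is longest, the $n$-th coordinate of $\rho$ is $\theta$ or $\theta-1$ with $0<\theta<1$. Hence Lemma \ref{fibre}(2) applies to every pair $e_j,e_n$. It gives $|e_j|^2=1/k_j$, and shows that the $j$-th coordinate ranges over $k_j\theta,\dots,k_j\theta-k_j$ independently of the others. So $R\cap(\rho+\ZZ E)$ is a box.

We have $|w|^2=N$ and $(w,e_j)=1$. The roots $v=z+\theta w$ and $v-e_1-e_n$ differ by a non-root, so their scalar product $|z|^2+N\theta^2-2\theta$ is at most $0$. If it is negative, their sum is a root. The second inequality is the first one for $-X(\theta,z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defect}]
We use induction on the number of defective pairs. If there is none, $R$ is a GRS. Otherwise choose $E$ as above. If all roots are integral, then $R=A(E)$ by Lemma \ref{integral} and irreducibility, so $R$ is equivalent to $A_n$. Hence we may assume that there is a box. Then \eqref{ineq} gives $2\le N\le4$.

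\medskip
\noindent\emph{The case $N=2$.} Here $n=2$ and $|e_1|=|e_2|=1$. Put $c=(e_1-e_2)/2$. Apart from $\pm2c$, the roots not orthogonal to $c$ have the form $v\pm c$, where $v=\pm w/2$ or $v=z+(\theta-\frac12)w$ for a box $X(\theta,z)$. In both cases $v\perp c$, and $|v|^2\le\frac12=|c|^2$ by \eqref{ineq}. For small $\eps>0$ consider the scalar product
\[ (\alpha,\beta)'=(\alpha,\beta)-\eps(\alpha,c)(\beta,c). \]
Non-zero products of roots keep their sign. An orthogonal pair stays orthogonal unless, up to signs, it is $v+c$, $v'+c$ with $(v,v')=-|c|^2$. In that case $v'=-v$ by the Cauchy--Schwarz inequality. The new product of this pair is negative, and its sum $2c$ is a root. So $(\cdot,\cdot)'$ is admissible. It has no new defective pair, and $e_1,e_2$ are no longer orthogonal. We conclude by induction.

\medskip
\noindent\emph{The case $N=4$.} By \eqref{ineq} the only box is $X(\frac12,0)$.

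\medskip
\noindent\emph{The case $N=3$.} By \eqref{ineq}, every box has $\frac13\le\theta\le\frac23$. Up to sign we may assume $\theta\le\frac12$.

If $\theta<\frac12$, then $|z|^2\le(1-\theta)(3\theta-1)<\theta(2-3\theta)$. The root $2z+2\theta w-e_1-e_n$ then lies in a box with parameter $2\theta$. So $2\theta\le\frac23$, which forces $\theta=\frac13$ and $z=0$.

If $\theta=\frac12$, then $|z|^2\le\frac14$. If this is strict, then $2z+(w-e_1-e_n)$ is a root. As $N=3$, we have $w-e_1-e_n\in E$, and Lemma \ref{integral} gives $z=0$.

The boxes $X(\frac12,z)$ and $X(\frac13,0)$ cannot both occur, because $(z+\frac w2,\frac w3)>0$ would produce the root $z+\frac w6$. If $X(\frac12,z)$ and $X(\frac12,z')$ occur with $z'\ne-z$, then
\[ (z+\tfrac w2,\ z'+\tfrac w2-e_n)=(z,z')+\tfrac14>0. \]
So $z-z'+e_n\in R$, and $z'=z$ by Lemma \ref{integral}. Thus the box is unique up to sign.

Suppose that $z\ne0$. Then $2z\in R$, since $(z+\frac w2,z-\frac w2)<0$. If $\sigma\perp E$ is a root with $(\sigma,z)>0$, then $z-\sigma+\frac w2\in R$, and so $\sigma=2z$.

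\medskip
In both of the cases $N=3,4$, irreducibility now gives
\[ R=A(E)\cup\pm X(\theta,z)\cup\{\pm2z\}. \]
Let $\tilde R$ be the set defined by the same formula, with the same $N,\theta,z$, from orthonormal vectors $f_1,\dots,f_N$ in place of $E$. Divide the $f_i$ into blocks of sizes $k_1,\dots,k_n$. Then $R$ is the quotient of $\tilde R$ by the differences of vectors within the blocks.

There are four sets $\tilde R$, and each is similar to an entry of Table \ref{fam}. To see this, write $w=\sum f_i$, and put $a_i=f_i-w/3$ if $N=3$:
\[
\begin{array}{l|l|l}
N=3,\ \theta=\frac13,\ z=0 & \delta=w/3 & S_{14}(1)\\[2pt]
N=3,\ \theta=\frac12,\ z=0 & \delta=w/6 & S_{10}(\frac14)\\[2pt]
N=3,\ \theta=\frac12,\ |z|=\frac12 & b_1=w/3,\ \ b_2=z-w/6,\ \ b_3=-z-w/6 & S_{15}(\frac12)\\[2pt]
N=4,\ \theta=\frac12,\ z=0 & \delta=w/2,\ \ \eps_i=f_i+f_4-w/2 & S_{18}(1)
\end{array}
\]
By Lemma \ref{equiv}, whose proof does not use the present section, $\tilde R$ is equivalent to a GRS. By Theorem \ref{known}(1), so is $R$.
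\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}
Let $R$ be irreducible of rank at least $2$ and not a group. If the rank is finite, then $R$ is finite by Proposition \ref{locfin} and equivalent to a GRS by Proposition \ref{defect}. So Theorem \ref{known}(2) applies. If the rank is infinite, we apply Proposition \ref{infrank}. This proves Theorem \ref{main1}.

In rank at least $3$, the same argument with Theorem \ref{known}(3) shows that $R$ is equivalent to a member of the series or to a sporadic GRS. It remains to find the admissible scalar products on these sets, up to linear automorphisms and scaling. For the series this is done in Lemmas \ref{forms}, \ref{unique} and Proposition \ref{infrank}. For the sporadic sets it is done in Proposition \ref{sporadic}. This proves Theorem \ref{main2}.\qed

\section{Infinite series}

\subsection{Rank two}\label{rank2}
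By Proposition \ref{defect}, a finite irreducible weak root system of rank $2$ is equivalent to one of the $16$ GRSs in \cite[Theorem 5.2]{DF}. The scalar products $B_0$ which make these sets GRSs are determined in \cite[Section 5]{DF}. If $B$ is admissible, then $B+\eps B_0$ has no defective pair for $\eps>0$, by Lemma \ref{adm}(1). So the admissible scalar products are exactly the positive definite limits of those found in \cite{DF}.

\subsection{Series in rank greater than two}\label{series}
Let $I$ be a set with $|I|\ge3$, let $J\subseteq I$, and let $(e_i)_{i\in I}$ be linearly independent. We put
\begin{align*}
A_I&=\{e_i-e_j\mid i,j\in I\},\\
DC_I^J&=\{0\}\cup\{\pm e_i\pm e_j\mid i\ne j\}\cup\{\pm2e_j\mid j\in J\},\\
BC_I^J&=DC_I^J\cup\{\pm e_i\mid i\in I\}.
\end{align*}
For $x\in\RR^I$, the \emph{diagonal form} $x$ is given by $(e_i,e_j)=\delta_{ij}x_i$. We write $A_I(x)$, $DC_I^J(x)$, $BC_I^J(x)$ for these sets with the restriction of this form to their span.

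Two cases with $|I|=3$ are special. The set $DC_I^\emptyset$ is equivalent to the root system $A_3$. The set $DC_I^{\{1\}}$ is equivalent to
\[ \DD=\{0,\ \pm2\eps_1,\ \pm2\eps_2,\ \pm2\eps_3,\ \pm\eps_1\pm\eps_2\pm\eps_3\} \]
via $\eps_1=e_1$, $2\eps_2=e_2+e_3$, $2\eps_3=e_2-e_3$. We write $\DD(x_1,x_2,x_3)$ for $\DD$ with $(\eps_i,\eps_j)=\delta_{ij}x_i$. From now on, the symbol $DC_I^J$ excludes these two cases.

\begin{Lemma}\label{forms}
Every form in $K(A_I)$, $K(BC_I^J)$, $K(DC_I^J)$ or $K(\DD)$ is diagonal. For $BC_I^J$ and $DC_I^J$ it satisfies $x_i=x_j$ for $i,j\notin J$. The admissible scalar products, and those without defective pairs, are given by the conditions on $x$ in Theorem \ref{main2}.
\end{Lemma}

\begin{proof}
Let $B\in K(A_I)$. For distinct $i,j,k$ put $x_i=B(e_i-e_j,e_i-e_k)$. This does not depend on $j,k$, because $e_i-e_j$ is separated from $e_k-e_l$ for distinct $i,j,k,l$. It follows that $B(e_i-e_j,e_i-e_j)=x_i+x_j$, so $B$ is the diagonal form $x$. The difference of $e_i-e_j$ and $e_i-e_k$ is a root and their sum is not. So Lemma \ref{adm}(1) amounts to $x_i\ge0$, and definiteness allows at most one zero.

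In $BC_I^J$ and $DC_I^J$ the following pairs are separated, for distinct $i,j,k,l$:
\begin{itemize}
\item $e_i\pm e_j$ and $e_k\pm e_l$;
\item $e_i$ and $e_j\pm e_k$, in type $BC$;
\item $2e_i$ and $e_j\pm e_k$, for $i\in J$.
\end{itemize}
Under our assumptions on $I$ and $J$ this forces $B(e_i,e_j)=0$ for all $i\ne j$. If $i,j\notin J$, then $e_i+e_j$ and $e_i-e_j$ are separated, so $x_i=x_j$. For a positive diagonal form, the only products which can violate \eqref{W} or give a defective pair are $(e_i+e_j,e_i-e_j)=x_i-x_j$, up to signs. The sum and the difference of these two roots are $2e_i$ and $2e_j$, and the stated conditions follow.

In $\DD$ the roots $2\eps_i$ are pairwise separated, so $B$ is diagonal. Up to symmetry, the only remaining condition is $(\eps_1+\eps_2+\eps_3,\eps_1+\eps_2-\eps_3)=x_1+x_2-x_3\ge0$.
\end{proof}

\begin{Lemma}\label{unique}
Consider the sets $A_I$, $BC_I^J$, $DC_I^J$, $\DD$ of finite rank at least $3$. Sets of different types are inequivalent. Every equivalence within a type is induced by a signed permutation of the basis which respects $J$ and has constant sign in type $A$, except for automorphisms of the rigid system $D_4$.
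\end{Lemma}

\begin{proof}
The set $BC_I^J$ is non-reduced if $J\ne\emptyset$, and its indivisible roots form the root system $B_n$, where $n=|I|$. The reduced sets of a given rank are distinguished by their numbers of roots, apart from $B_n$ and $C_n$, which are inequivalent for $n\ge3$.

In $DC_I^J$, a root $2e_j$ fails to be separated from exactly $4(n-1)+2$ non-zero roots. For a root $\pm e_i\pm e_j$ this number is at least $8(n-2)+2$, and it is larger than that if $\{i,j\}$ meets $J$. Under our assumptions the second number exceeds the first, so equivalences preserve the subset $D_n$. In $\DD$, only the roots $\pm2\eps_i$ are separated from some root.

The assertion now follows from the known automorphism groups of the root systems of types $A$, $B$, $D$. For $n=4$, note that an automorphism of $D_4$ which is not a signed permutation maps no $2e_j$ into $\{\pm2e_i\mid i\in I\}$.
\end{proof}

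\subsection{Infinite rank}

\begin{Proposition}\label{infrank}
Let $R$ be irreducible of infinite rank and not a group. Then $R$ is equivalent to $A_I$, $BC_I^J$ or $DC_I^J$, and the conclusion of Lemma \ref{unique} holds for these sets.
\end{Proposition}

\begin{proof}
Call a set of roots \emph{connected} if its non-orthogonality graph is connected. Consider the sets $P=R\cap U$, where $U$ is spanned by a finite connected set of non-zero roots and $\dim U\ge9$. They are irreducible, they are finite by Proposition \ref{locfin}, and they form a directed family with union $R$. By Proposition \ref{defect} and Theorem \ref{known}(3), each is of type $A$, $BC$ or $DC$.

An irreducible intersection of a system of one of these types with a subspace is either of type $A$ or is obtained by shrinking the index set. In type $A$ it is always obtained by shrinking the index set. So either all $P$ are of type $A$, or all sufficiently large $P$ are of type $BC$, or all sufficiently large $P$ are of type $DC$.

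In the last two cases, Lemma \ref{unique} shows that the set $\{\pm e_i\}\subseteq V$ is determined by $P$, so these sets increase with $P$. In the first case, fix a presentation $\{e_i-e_j\}$ of one member $P_0$ and one of its indices $0$. By Lemma \ref{unique}, this presentation extends uniquely to every $P\supseteq P_0$, so the sets $\{e_i-e_0\}\subseteq V$ increase with $P$. Taking unions yields the desired presentation of $R$. Any presentation of $R$ restricts to presentations of all large $P$, so it is unique in the sense of Lemma \ref{unique}.
\end{proof}

\section{Sporadic systems}

\subsection{Overview}
Table \ref{fam} lists five families; we will see that all other sporadic systems are rigid. Each set consists of $0$, the vectors displayed and their negatives. The subscript is the number of pairs of non-zero roots, and the indices $i,j$ run through $1,2,3$. We use the following vectors:
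\begin{itemize}
\item $a_1+a_2+a_3=0$, with $(a_i,a_i)=2$ and $(a_i,a_j)=-1$ for $i\ne j$;
\item $b_1+b_2+b_3=0$, with $(b_i,b_j)=t\,(a_i,a_j)$ and $b_i\perp a_j$;
\item $\eps_1,\eps_2,\eps_3$ orthonormal, and $\eps\perp\varphi$ with $|\eps|^2=1$, $|\varphi|^2=\frac12$;
\item $\delta$ orthogonal to all the other vectors, with $|\delta|^2=t$.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|c|l}
 & rank & roots & $t$ & equivalent quotient\\ \hline
$S_{10}$ & 3 & $a_i-a_j,\ 3\delta,\ a_i+2\delta,\ a_i-\delta$ & $[\frac14,1]$ & $E_6/(A_2+A_1)$, $E_7/A_4$\\
$S_{12}$ & 3 & $\eps,\ \varphi,\ 2\varphi,\ \eps\pm\varphi,\ \delta,\ \frac12(\delta\pm\eps),\ \frac12(\delta\pm\eps)\pm\varphi$ & $[1,3]$ & $E_7/(A_3+A_1)'$\\
$S_{14}$ & 3 & $a_i,\ a_i-a_j,\ \delta,\ 2\delta,\ \delta\pm a_i$ & $[1,2]$ & $E_8/A_5$\\
$S_{15}$ & 4 & $a_i-a_j,\ b_i-b_j,\ a_i+b_j$ & $[\frac12,2]$ & $E_6/A_2$\\
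$S_{18}$ & 4 & $\eps_i,\ \eps_i\pm\eps_j\ (i\ne j),\ \delta,\ \frac12(\delta\pm\eps_1\pm\eps_2\pm\eps_3)$ & $[1,3]$ & $E_7/A_3$
\end{tabular}
\medskip
\caption{The sporadic systems which are not rigid.}\label{fam}
\end{table}

\subsection{Quotients given by partitions}\label{partitions}
We use the model of $E_n$, $n=6,7,8$, familiar from del Pezzo surfaces. Write $|k|=\sum k_i$ for the \emph{degree} of $k\in\ZZ^n$, and take the form $\sum k_il_i-|k||l|/9$. Up to sign, the roots are the vectors $e_i-e_j$, the $0/1$-vectors of degree $3$ or $6$ and, for $n=8$, the vectors $(1,\dots,1)+e_i$.

Let $m=(m_1\ge\dots\ge m_r)$ be a partition of $n$ with $r\ge3$. The quotient by $A_{m_1-1}+\dots+A_{m_r-1}$ is obtained by adding up the coordinates in each block. It is the set $R(m)\subseteq\ZZ^r$ consisting, up to sign, of
\[ e_a-e_b,\qquad k\ \text{ with } 0\le k_a\le m_a \text{ for all } a \text{ and } |k|\in\{3,6\},\qquad m+e_a\ \ (\text{if } n=8). \]
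It is a GRS for the form $B_0(k,l)=\sum k_al_a/m_a-|k||l|/9$.

\begin{Lemma}\label{rigid}
$R(m)$ is rigid, except possibly for
\[ m=(4,1,1),\ (3,2,1),\ (3,1,1,1),\ (5,1,1),\ (4,2,1),\ (4,1,1,1),\ (6,1,1). \]
\end{Lemma}

\begin{proof}
Let $B\in K(R(m))$. By Lemma \ref{forms}, $B$ is diagonal on the hyperplane of degree $0$. Hence there are real numbers $u_a,y_a$ with
\[ B(k,l)=\sum_a\frac{u_a}{m_a}k_al_a+|k|\sum_ay_al_a+|l|\sum_ay_ak_a. \]
The root $e_a-e_b$ is separated from every root $k$ of degree $3$ with $k_a=k_b=0$. It is also separated from every root $k$ of degree $6$ with $k_a=m_a$, $k_b=m_b$. For $n=8$ it is separated from $m+e_c$ with $c\ne a,b$. This gives
\begin{align}
y_a&=y_b &&\text{if } m_a+m_b\le n-3,\label{r1}\\
u_a-u_b+6(y_a-y_b)&=0 &&\text{if } m_a+m_b\le6,\label{r2}\\
u_a-u_b+9(y_a-y_b)&=0 &&\text{if } n=8.\label{r3}
\end{align}
So $u_a=u_b$ and $y_a=y_b$ whenever $m_a+m_b\le\ell_n$, where $\ell_6=3$, $\ell_7=4$, $\ell_8=6$.

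If all $u_a$ agree and all $y_a$ agree, then $B-u_1B_0\in K(R(m))$ is a multiple of $|k||l|$. A single separated pair $k,l$ of non-zero degrees then shows that $B=u_1B_0$.

Assume first that $m_1+m_r\le\ell_n$. Then all $u_a$ agree and all $y_a$ agree. We obtain a separated pair as follows, with $l$ a root of degree $3$:
\begin{itemize}
\item $n=8$: take $k=m+e_r$ and $l_r=0$.
\item $n=7$: take $k=m-e_r$ and $l_r=m_r$.
\item $n=6$: here $m_1\le2$ and $m_r=1$. Take $k$ of degree $3$, with $k_r=l_r=1$ and the supports of $k,l$ otherwise disjoint.
\end{itemize}

The partitions with $m_1+m_r>\ell_n$ are the seven in the statement, together with $(2,2,2)$ and $(3,2,2)$.

For $m=(2,2,2)$, the roots $(2,1,0)$ and $(0,2,1)$ are separated, so $u_2+6y_1+9y_2+3y_3=0$. Interchanging the indices $1$ and $3$ gives $y_1=y_3$. By symmetry all $y_a$ agree, and by \eqref{r2} so do all $u_a$.

For $m=(3,2,2)$ we know that $u_2=u_3$ and $y_2=y_3$. The separated pairs $(2,2,2),(3,0,0)$ and $(3,1,2),(0,2,1)$ give
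\[ 2u_1+24y_1+12y_2=0,\qquad 2u_2+9y_1+27y_2=0. \]
So $2(u_1-u_2)+15(y_1-y_2)=0$. With \eqref{r2} we obtain $y_1=y_2$ and $u_1=u_2$.

In both cases the pairs used have non-zero degrees, so $R(m)$ is rigid.
\end{proof}

\subsection{The five families}

\begin{Lemma}\label{equiv}
$R(4,1,1)$ is equivalent to $DC_I^J$ with $|I|=3$, $|J|=2$. The other six exceptions in Lemma \ref{rigid} are equivalent to the sets of Table \ref{fam}, and each of those sets occurs. In particular, each of them is equivalent to a GRS.
\end{Lemma}

\begin{proof}
The following linear maps are bijections on the roots, as one sees by listing $R(m)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccc}
m & \text{image} & 3e_1 & e_1-e_2 & e_2-e_3 & e_3-e_4\\ \hline
(4,1,1) & DC_{\{1,2,3\}}^{\{1,2\}} & \eps_2+\eps_3 & \eps_3-\eps_1 & 2\eps_1 & \\
(5,1,1) & S_{10} & \delta-a_3 & a_2+2\delta & a_1-a_2 & \\
(6,1,1) & S_{14} & \delta & \delta-a_1 & a_1-a_2 & \\
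(3,1,1,1) & S_{15} & b_1-b_3 & -a_1-b_3 & a_1-a_2 & a_2-a_3\\
(4,1,1,1) & S_{18} & \frac12(\eps_1+\eps_2+\eps_3-\delta) & \frac12(-\eps_1+\eps_2+\eps_3-\delta) & \eps_1-\eps_2 & \eps_2-\eps_3
\end{array}
\]
The sets $R(3,2,1)$ and $R(4,2,1)$ are the quotients of the last two by $e_2-e_3$. By symmetry, they are equivalent to the quotient of $S_{15}$ by $b_2-b_3$ and to the quotient of $S_{18}$ by $\eps_2-\eps_3$. The first is $S_{10}$, with $\delta=b_1/2$. The second is $S_{12}$, with $\eps=\eps_1$ and $\varphi=(\eps_2+\eps_3)/2$.
\end{proof}

\begin{Lemma}\label{intervals}
Let $S$ be one of the five sets. Up to a factor, its admissible scalar products are those of $S(t)$ with $t$ in the interval of Table \ref{fam}. Defective pairs occur exactly at the end points. The $S(t)$ are pairwise non-isomorphic, except that $S_{15}(t)\cong S_{15}(1/t)$.
\end{Lemma}

\begin{proof}
Write $V=V_1\oplus V_2$, where $V_2$ is spanned by $\delta$ or by the $b_i$, and $V_1=V_2^\perp$. We apply Lemma \ref{adm}(3) with the scalar product of $S(1)$, to the following roots $\alpha$ and their images under the evident symmetries:
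\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
 & \alpha & \text{separated roots spanning } \alpha^\perp\\ \hline
S_{10} & a_1-a_2 & 3\delta,\ a_3+2\delta\\
S_{12} & \eps & 2\varphi,\ \delta\\
S_{12} & \eps+\varphi & \frac12(\delta+\eps)-\varphi,\ \delta\\
S_{14} & a_1-a_2 & a_3,\ \delta\\
S_{15} & a_1-a_2 & b_1-b_2,\ b_2-b_3,\ a_3+b_1\quad(\text{and likewise with } a,b \text{ interchanged})\\
S_{18} & \eps_1-\eps_2 & \eps_1+\eps_2,\ \eps_3,\ \delta
\end{array}
\]
Non-orthogonal eigenvectors of $T$ have the same eigenvalue. So $T$ is scalar on $V_1$ and on $V_2$. Hence every admissible scalar product is a multiple of that of some $S(t)$ with $t>0$. By Lemma \ref{equiv}, some $S(t_0)$ is a GRS.

The product of two roots has the form $c_1+c_2t$. Unless $c_1c_2<0$, its sign does not depend on $t>0$, and the pair satisfies the axioms of a GRS because it does so at $t_0$. So we only have to look at the pairs with $c_1c_2<0$.

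For $a_i-\delta,\ a_j-\delta$ in $S_{10}$, and for $\frac12(\delta+\eps),\ \frac12(\delta-\eps)$ in $S_{12}$, both the sum and the difference are roots, so there is no condition. Up to signs and symmetries, the other pairs are listed below. Here $s=\frac12(\delta+\eps)+\varphi$ in $S_{12}$, and $s=\frac12(\delta+\eps_1+\eps_2+\eps_3)$ in $S_{18}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
S_{10} & (a_1+2\delta,a_2+2\delta)=4t-1 & (a_1+2\delta,a_1-\delta)=2-2t\\
S_{12} & (s,s-2\varphi)=(s,s-\eps-\varphi)=\frac{t-1}4 & (s,s-\delta)=\frac{3-t}4\\
S_{14} & (\delta+a_1,\delta+a_2)=t-1 & (a_1+\delta,a_1-\delta)=2-t\\
S_{15} & (a_1+b_1,a_2+b_1)=2t-1 & (a_1+b_1,a_1+b_2)=2-t\\
S_{18} & (s,s-\eps_1-\eps_2)=\frac{t-1}4 & (s,s-\delta)=\frac{3-t}4
\end{array}
\]
In each pair the difference is a root and the sum is not. Lemma \ref{adm}(1) now gives the first two assertions.

A linear automorphism of $S$ has finite order. It acts on the plane $K(S)$ and preserves the cone of admissible scalar products. So it either fixes both boundary rays, and then acts trivially on $K(S)$, or it interchanges them. Count the roots which are differences of defective pairs. At the left end point there are $6,6,6,12$ of them for $S_{10},S_{12},S_{14},S_{18}$ respectively, and at the right end point there are $2$. So in these cases the rays are not interchanged. For $S_{15}$ they are interchanged by $a_i\leftrightarrow b_i$, which replaces $t$ by $1/t$.
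\end{proof}

\subsection{Particular cases}\label{particular}
A parabolic subsystem of $E_n$ is determined up to conjugacy by its type, except for three types in $E_7$ which split into two classes each \cite[Section 2.3]{GP}. The classes of corank at least $3$ which are not covered by Subsection \ref{partitions} are
\[ (3A_1)'',\ 4A_1,\ (A_3+A_1)'',\ D_4\ \text{ in } E_7,\qquad D_4,\ D_4+A_1,\ D_5,\ A_2+3A_1\ \text{ in } E_8. \]
In Bourbaki's numbering, the first three are given by the nodes $\{2,5,7\}$, $\{2,3,5,7\}$ and $\{2,5,6,7\}$.

The quotients $E_7/(3A_1)''$, $E_8/D_4$ and $E_7/D_4$ are the restricted root systems $F_4$, $F_4$ and $C_3$ of the real forms EVI, EIX and EVII. So every case in the list other than $C_3$ and $E_8/(A_2+3A_1)$ is $F_4$ or a quotient of $F_4$. We show that these sets and $E_8/(A_2+3A_1)$ are rigid, using Lemmas \ref{adm}(2) and \ref{forms}.

\medskip
\noindent\textbf{$F_4$.} Its intersection with the lattice generated by the long roots is $D_4$, which is rigid.

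\medskip
\noindent\textbf{$F_4$ modulo a short root.} This is $B_3\cup\{\frac12(\pm1,\pm1,\pm1)\}$. Its intersection with $\ZZ^3$ is $B_3$, which is rigid.

\medskip
\noindent\textbf{$F_4$ modulo a long root.} This is $BC_I^I\cup\{(\pm1,\pm1,\pm1)\}$ with $I=\{1,2,3\}$. The roots of even coordinate sum form $C_3$, so every form in $K(R)$ is diagonal. The roots $e_i-e_j$ and $(1,1,1)$ are separated, whence $x_i=x_j$.

\medskip
\noindent\textbf{$E_8/(A_2+3A_1)$.} In the usual coordinates of $E_8\supseteq D_8$, this is the image of $E_8$ under the map $v\mapsto(v_1+v_2+v_3,\ v_4+v_5,\ v_6)$. It equals
\[ BC_{\{1,2,3\}}^{\{1,2\}}\ \cup\ \big(\{\pm\tfrac12,\pm\tfrac32\}\times\{0,\pm1\}\times\{\pm\tfrac12\}\big). \]
Intersecting with $\ZZ^3$ shows that every form in $K(R)$ is diagonal. The root $(\frac32,1,\frac12)$ is separated from $e_1-e_2$ and from $e_2-e_3$, whence $3x_1=2x_2=x_3$.

\subsection{Conclusion}

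\begin{Proposition}\label{sporadic}
Five of the $37$ sporadic GRSs are equivalent to the sets of Table \ref{fam}, and their admissible scalar products are classified by Lemma \ref{intervals}. The other $32$ are rigid.
\end{Proposition}

\begin{proof}
By Lemmas \ref{rigid} and \ref{equiv} and Subsection \ref{particular}, a sporadic GRS is rigid or equivalent to one of the five sets. These sets are not rigid, and they have different numbers of roots.

It remains to see that none of them belongs to the series. The only members of the series with the same rank and number of roots as one of them are $BC_I^J$ with $(|I|,|J|)=(3,1)$, $(3,3)$ or $(4,2)$, and $DC_I^J$ with $(|I|,|J|)=(4,3)$. The first is not reduced, whereas $S_{10}$ is. The other three have $\dim K\ge3$ by Lemma \ref{forms}, whereas $\dim K(S)=2$ for each of the five sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew. Math. \textbf{702} (2015), 77--108.

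\bibitem{CM} M.~Cuntz and B.~M\"uhlherr, \emph{A classification of generalized root systems}, arXiv:2404.00278.

\bibitem{DF} I.~Dimitrov and R.~Fioresi, \emph{Generalized root systems}, arXiv:2308.06852.

\bibitem{FV} M.~Feigin and A.~P.~Veselov, \emph{On the geometry of $\vee$-systems}, arXiv:0710.5729.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{LN} O.~Loos and E.~Neher, \emph{Locally finite root systems}, Mem. Amer. Math. Soc. \textbf{171} (2004), no.~811.

\bibitem{SV} A.~N.~Sergeev and A.~P.~Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, arXiv:math-ph/0303025.

\end{thebibliography}

\end{document}
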